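\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{remark}[theo]{Remark}
\newtheorem{remarks}[theo]{Remarks}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\eqd}{\stackrel{\mathcal{D}}{=}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{Monotone Recursions on Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F$ be a random function of $N$ variables that is nondecreasing and homogeneous of degree one, and consider the branching recursion
$$R^{(n+1)}\eqd F\big(R^{(n)}_1,\dots,R^{(n)}_N\big),$$
whose inputs are i.i.d. copies of $R^{(n)}$. Weighted sums and maxima are the classical instances. Others are random norms, distances and resistances in hierarchical networks, and mixtures of these. Assuming that $F$ is supercritical and contains a smooth random factor, we prove that $n^{\kappa/\alpha}\lambda^{-n}R^{(n)}$ converges in distribution to a fixed point $R$ of $F/\lambda$, and that exactly three behaviors occur. With $C_i=F({\bf e}_i)$, the exponent $\kappa$ is $0$, $1/2$ or $3/2$ according as the Goldie-type constant $E[F(R_1,\dots,R_N)^\alpha-\sum_i(C_iR_i)^\alpha]$ is positive, zero or negative. In the first two cases $R$ is endogenous and $P(R>t)\sim Ht^{-\alpha}$. In the third it is not endogenous and $P(R>t)\sim Ht^{-\alpha}\log t$. In all cases $H>0$. We also give a necessary and sufficient condition for the equations $R\eqd F(R_1,\dots,R_N)\vee Q$ and $R\eqd F(R_1,\dots,R_N)+Q$ to be solvable, and show that their minimal solutions then have exact power tails.
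\end{abstract}

\section{Introduction}

Two fixed-point equations on weighted branching trees are understood in great detail, namely
\begin{equation}\label{eq:classical}
R\eqd\sum_{i=1}^NC_iR_i+Q\qquad\text{and}\qquad R\eqd\Big(\bigvee_{i=1}^NC_iR_i\Big)\vee Q .
\end{equation}
Both are governed by the function $m(s)=E[\sum_{i=1}^NC_i^s]$; see \cite{DL,Big98,ABM} for their solutions. Jelenkovi\'c and Olvera-Cravioto \cite{JO12} extended Goldie's implicit renewal theorem \cite{Goldie} to trees. It gives $P(R>t)\sim Ht^{-\alpha}$ for the minimal solutions, where $m(\alpha)=1$ and $H$ is proportional to the expectation of a difference with no evident sign. In \cite{JO15} they proved that $H>0$ for the maximum, and proposed that exact power laws be sought for other branching recursions.

The iterates of \eqref{eq:classical} with $Q=0$ are also well understood. Depending on the weights, the linear iterates converge after an exponential normalization \cite{Big77}, or need an extra factor $n^{1/2}$ \cite{AS}, or need an extra factor $n^{3/(2\alpha)}$ and then converge only in distribution \cite{Webb,Mad}. The maximum is of the third kind \cite{Bra,Aid}. The proofs use Laplace transforms, martingales, or the description of $R$ through the particles of a branching random walk. These descriptions are lost as soon as a node may, for instance, toss a coin to decide between a sum and a maximum. The survey \cite{AB} contains many recursions that mix operations.

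In this paper we replace sums and maxima by a general random function $F$ that is nondecreasing and homogeneous of degree one, and study
\begin{equation}\label{eq:iter}
R^{(n+1)}\eqd F\big(R^{(n)}_1,\dots,R^{(n)}_N\big).
\end{equation}
We do not assume that $F$ is convex, concave, or dominated by its linearization. The weights are $C_i=F({\bf e}_i)$, where ${\bf e}_i$ is the $i$th unit vector. They describe the response to a single large input. The growth rate that they suggest is $\lambda_0=\min_{s>0}m(s)^{1/s}$, but the true rate $\lambda$ can be larger.

Our main result is that the three behaviors of the linear recursion are the only possible ones. Under the assumptions of Section~\ref{S.Model} there is a distinguished solution $(\lambda,R)$ of
\begin{equation}\label{eq:fixed}
\lambda R\eqd F(R_1,\dots,R_N),
\end{equation}
and for every initial value with a sufficiently light tail there is a $c>0$ such that
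$$n^{\kappa/\alpha}\lambda^{-n}R^{(n)}\Rightarrow cR .$$
Here $\alpha$ is the largest root of $m(s)=\lambda^s$. The remaining features are decided by the sign of the expectation that arises in implicit renewal theory,
\begin{equation}\label{eq:E}
\cE=E\Big[F(R_1,\dots,R_N)^\alpha-\sum_{i=1}^N(C_iR_i)^\alpha\Big].
\end{equation}
Theorems \ref{T.Fixed}, \ref{T.Endo} and \ref{T.Main} give the following table, in which $H>0$.
\begin{center}
\begin{tabular}{c|c|c|c|c}
 & growth rate & $\kappa$ & $P(R>t)\sim$ & $R$ endogenous\\ \hline
$\cE>0$ & $\lambda>\lambda_0$ & $0$ & $Ht^{-\alpha}$ & yes\\
$\cE=0$ & $\lambda=\lambda_0$ & $1/2$ & $Ht^{-\alpha}$ & yes\\
$\cE<0$ & $\lambda=\lambda_0$ & $3/2$ & $Ht^{-\alpha}\log t$ & no
\end{tabular}
\end{center}

Our second result, Theorem \ref{T.Lindley}, concerns the problem raised in \cite{JO15}. The equations $R\eqd F(R_1,\dots,R_N)\vee Q$ and $R\eqd F(R_1,\dots,R_N)+Q$ have a finite solution if and only if $\lambda<1$, or $\lambda=1$ and $\cE<0$. In both cases the minimal solution has an exact power tail with a positive constant. This covers the discounted tree sums of \cite{AB}, whose finiteness is studied in \cite{AHS}. For \eqref{eq:classical}, the critical case was treated in \cite{BuKo,Mas}.

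The closest probabilistic results that we know for nonlinear $F$ are the following. Bramson and Zeitouni \cite{BZ} proved tightness for recursions built from a convolution and a pointwise nonlinearity. Khristoforov, Kleptsyn and Triestino \cite{KKT,KT} proved convergence and endogeny for cascade distances on hierarchical graphs without pivotal edges. There all the $C_i$ vanish, and no power tails or polynomial corrections appear. Chen, Duquesne and Shi \cite{CDS} and Morfe \cite{Morfe} obtained scaling limits for homogeneous recursions at the threshold of our supercriticality condition. Ding, He, Liang and Zheng \cite{DHLZ} proved that exponential growth rates exist for the series-parallel graph of \cite{HJ}. The recent preprint \cite{Local}, whose text was not available to us, also deals with monotone recursions on trees.

On a logarithmic scale, \eqref{eq:iter} describes a moving front. For reaction-diffusion equations the three rows of the table are called pushed, pushmi-pullyu and pulled, and the corresponding logarithmic delays were established by Giletti \cite{Gil} and by An, Henderson and Ryzhik \cite{AHR}. See \cite{WXZ} for the classification of waves by their decay, and \cite{Yag} for their existence in abstract monotone systems. Our nonlinearity is nonlocal and has no explicit form. The estimate that makes it tractable is Lemma~\ref{L.Delta}, which says that the nonlinear part of the recursion needs two large inputs.

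Several of our tools are borrowed. The cut-off in Lemma \ref{L.Exist} is in the spirit of \cite{KKT}. Landau's theorem is used as in \cite{CC,ADM}. The case $\cE>0$ of Theorem \ref{T.Main} follows the squeezing method of \cite{FM,Chen}. In the other two cases we attach a diffusive tail to the wave, as in \cite{NRR,AvS}. The price of a general $F$ is that we require a smooth random factor and moments of all orders. For pure sums and maxima, the papers cited above need much less.

Section \ref{S.Model} states the assumptions. Section \ref{S.Fixed} constructs the fixed point and finds its tail, and Section \ref{S.Endo} decides its endogeny. Section \ref{S.Iter} proves the convergence of the iterates. Section \ref{S.Lindley} treats the nonhomogeneous equations, and Section \ref{S.Examples} gives criteria for the sign of $\cE$ together with two examples.

\section{Model description}\label{S.Model}

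Let $N\ge1$ be a random integer. Let $G:[0,\infty)^N\to[0,\infty)$ be a random function that is nondecreasing in each variable, with $G(tx)=tG(x)$ for $t\ge0$ and $G(1,\dots,1)>0$. We take
$$F=AG,$$
where $A>0$ is independent of $(N,G)$. The following assumptions are in force throughout.
\begin{enumerate}
\item[(A1)] For a constant $\delta\in(0,1]$ and a random variable $\Lambda\ge1$, we have $|G(x)-G(x')|\le\Lambda\|x-x'\|_\infty^\delta$ on $[0,1]^N$. Both $N$ and $\Lambda$ have moments of all orders.
\item[(A2)] Let $f(p)=P(G(\xi_1,\dots,\xi_N)>0)$, where the $\xi_i$ are i.i.d. Bernoulli$(p)$ and independent of $(N,G)$. Then $f(p)>p$ on $(0,1)$ and $f'(0)>1>f'(1)$.
\item[(A3)] $\log A$ has a strictly positive, continuously differentiable density $k$, and $k(z)+|k'(z)|=O(e^{-s|z|})$ for every $s>0$.
\end{enumerate}
Put $C_i=F({\bf e}_i)$. Then $f'(0)$ is the mean number of positive weights, and $f'(1)$ is the mean number of $i$ with $G({\bf 1}-{\bf e}_i)=0$. Condition (A2) expresses supercriticality. It holds, for instance, if there is always a positive weight and sometimes more than one. Condition (A3) holds for a lognormal $A$ of any variance. Recursions of the form $G(A_1R_1,\dots,A_NR_N)$, with i.i.d. $A_i$, reduce to our setting on considering $AR$.

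The function $m(s)=E[\sum_iC_i^s]$ is finite and strictly log-convex on $(0,\infty)$. Since $m(0+)>1$ and $A$ is unbounded, $m(s)^{1/s}\to\infty$ at both ends. It has a unique minimizer $\alpha_0$, and we call the minimum $\lambda_0$. The equation $m(s)=\lambda^s$ has the double root $\alpha_0$ if $\lambda=\lambda_0$, and one simple root on each side of $\alpha_0$ if $\lambda>\lambda_0$.

To build the tree, attach i.i.d. copies $(N_{\bf i},F_{\bf i})$ of $(N,F)$ to the finite sequences ${\bf i}$ of positive integers. The generations are $\mathcal T_0=\{\emptyset\}$ and $\mathcal T_{n+1}=\{({\bf i},j):{\bf i}\in\mathcal T_n,\ j\le N_{\bf i}\}$. The path weights are $\Pi_\emptyset=1$ and $\Pi_{({\bf i},j)}=\Pi_{\bf i}F_{\bf i}({\bf e}_j)$. Let $\cF_n$, $n\le\infty$, be generated by the marks of the sequences of length less than $n$. We obtain $R^{(n)}$ by placing i.i.d. copies of $R^{(0)}$, independent of the marks, on $\mathcal T_n$ and applying the $F_{\bf i}$ up to the root.

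Given a solution of \eqref{eq:fixed}, Kolmogorov's extension theorem provides copies $R_{\bf i}$ of $R$ with
$$\lambda R_{\bf i}=F_{\bf i}(R_{({\bf i},1)},\dots,R_{({\bf i},N_{\bf i})}),$$
such that those of length $n$ are i.i.d. and independent of $\cF_n$. Following \cite{AB}, the solution is \emph{endogenous} if $R_\emptyset$ is $\cF_\infty$-measurable.

The letters $c$ and $C$ without subscripts denote positive constants that may change from line to line.

\section{The fixed-point equation: $\lambda R=F(R_1,\dots,R_N)$}\label{S.Fixed}

A \emph{tail function} is a function $u(z)=P(X>e^z)$, $z\in\mathbb R$, where $0\le X<\infty$. It is \emph{proper} if $X>0$ a.s. Let $Tu$ be the tail function of $F(X_1,\dots,X_N)$, where the $X_i$ are independent copies of $X$. With $\Theta(y)=P(Ay>1)$, this operator and its linear counterpart are
$$Tu(z)=E\big[\Theta(e^{-z}G(X_1,\dots,X_N))\big],\qquad Lw(z)=E\Big[\sum_{i:\,C_i>0}w(z-\log C_i)\Big].$$
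The operator $T$ preserves order, commutes with shifts and is weakly continuous. The function $Tu$ is Lipschitz with constant $\sup k$, is strictly decreasing unless $u\equiv0$, and satisfies $Tu(-\infty)=f(u(-\infty))$. Moreover, for tail functions $u$ and $v$,
\begin{equation}\label{eq:strict}
u\le v\ \text{ and }\ u\ne v\qquad\Longrightarrow\qquad Tu<Tv\ \text{ everywhere.}
\end{equation}
Indeed, under a monotone coupling, with positive probability all $N$ inputs are strictly ordered. On that event the values of $G$ are strictly ordered by homogeneity, and $\Theta$ is strictly increasing.

Let $x_{(1)}\ge x_{(2)}$ be the two largest coordinates of $x$, with $x_{(2)}=0$ if $N=1$, and let $x_j=x_{(1)}$. By (A1), $G(x)\le\Lambda x_{(1)}$ and $0\le G(x)-G({\bf e}_j)x_j\le\Lambda x_{(1)}^{1-\delta}x_{(2)}^\delta$. Therefore, for $s>0$ and $0<\gamma\le\delta(1\wedge s)$,
\begin{equation}\label{eq:two}
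0\le G(x)^s-(G({\bf e}_j)x_j)^s\le(1\vee s)\,\Lambda^sx_{(1)}^{s-\gamma}x_{(2)}^\gamma .
\end{equation}

We first construct a fixed point with a light tail.

\begin{lemma}\label{L.Exist}
Equation \eqref{eq:fixed} has a solution with $\lambda>0$ and $0<R<\infty$ such that $E[R^s]<\infty$ whenever $m(s)<\lambda^s$.
\end{lemma}

\begin{proof}
For $r>0$, consider the tail functions that vanish on $[r,\infty)$, are Lipschitz with constant $\sup k$ on $(-\infty,r)$, and equal $1/2$ at $0$. The corresponding laws on $[0,e^r]$ form a nonempty, convex, weakly compact set. For such a $u$ we have $Tu(-\infty)\ge f(1/2)>1/2$. Hence there is a unique $\ell(u)$ with $Tu(\ell(u))=1/2$, and it depends continuously on $u$. By the Schauder--Tychonoff theorem, the map $u\mapsto Tu(\cdot+\ell(u))1_{(-\infty,r)}$ has a fixed point $u_r$. With $\lambda_r=e^{\ell(u_r)}$, the corresponding variable satisfies
$$X_r\eqd\big(\lambda_r^{-1}F(X_{r,1},\dots,X_{r,N})\big)\wedge e^r .$$
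Taking expectations gives $\lambda_r\le E[A\Lambda N]$. The inequality $u_r\ge\frac121_{(-\infty,0)}$ bounds $\lambda_r$ away from $0$. So along a sequence $r\to\infty$ we have $\lambda_r\to\lambda>0$ and $u_r\to U$ locally uniformly.

Let $p=U(\infty)\le1/2$, and suppose that $p>0$. If $0<p'<p$ and $z_0\in\mathbb R$, then $u_r\ge p'1_{(-\infty,z_0)}$ for large $r$. Applying $T$, and letting first $r$ and then $z_0$ tend to infinity, gives $U\ge f(p')$. Thus $p\ge f(p)$, which contradicts (A2). Hence the $X_r$ are tight, and their limit $R$ solves \eqref{eq:fixed}. Finally, $U(-\infty)\ge1/2$ is a fixed point of $f$, so $R>0$ a.s.

Suppose now that $m(s)<\lambda^s$. For $\epsilon,t>0$, inequality \eqref{eq:two} and Young's inequality give
$$F(x)^s\le\sum_i(C_ix_i)^s+(A\Lambda)^s\Big(\epsilon\sum_ix_i^s+C(\epsilon)t^s+C(\epsilon)\sum_{i\ne j}x_i^s1(x_j>t)\Big).$$
Consequently,
$$\lambda_r^sE[X_r^s]\le\big(m(s)+C\epsilon+C(\epsilon)P(X_r>t)\big)E[X_r^s]+C(\epsilon)t^s .$$
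Choose $\epsilon$ small and then, using tightness, $t$ large. Each $E[X_r^s]$ is finite, so these moments are bounded as $r\to\infty$. Fatou's lemma completes the proof.
\end{proof}

\medskip
Next we estimate the nonlinear part of $T$. To a reference exponent $\theta>0$ we associate
\begin{equation}\label{eq:ab}
\gamma=\delta(1\wedge\theta)/2,\qquad a=\theta-\gamma/2,\qquad b=\theta+\gamma/2,\qquad \omega(z)=e^{-bz^+}.
\end{equation}
Define
$$\Delta(z,x)=\Theta(e^{-z}G(x))-\sum_{i=1}^N\Theta(e^{-z}G({\bf e}_i)x_i).$$
The symbol $\oplus$ stands for either $\vee$ or $+$. We write $Q$ for a nonnegative random variable with moments of all orders, which may depend on $(N,F)$ in any way.

\begin{lemma}\label{L.Delta}
We have
\begin{equation}\label{eq:Delta}
|\Delta(z,x)|+|\partial_z\Delta(z,x)|\le CN\Lambda^b\,\omega(z)\sum_{i\ne j}(1+x_i^a)(1+x_j^a).
\end{equation}
If $X$ has tail function $u$ and $E[X^a]<\infty$, then $Tu-Lu$ and its derivative are $O(\omega)$. Moreover, for $0<\eta\le1/2$,
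\begin{equation}\label{eq:Q}
0\le P(F(X_1,\dots,X_N)\oplus Q>e^z)-Tu(z)\le C\eta\,\omega(z)+P\big(Q>\eta e^{z-z^+/2}\big).
\end{equation}
The constants depend on $X$ only through an upper bound for $E[X^a]$.
\end{lemma}

\begin{proof}
If $N=1$ then $\Delta=0$, and for $z\le0$ the bound \eqref{eq:Delta} is clear. The derivative $-\partial_z\Delta$ is obtained from $\Delta$ by replacing $\Theta(y)$ with $k(-\log y)$. By (A3), each of these two functions vanishes at $0$ and has derivative $O(y^{b-1})$, so it is a Lipschitz function of $y^b$. We apply \eqref{eq:two} with $s=b$ to the largest coordinate, and $G({\bf e}_i)x_i\le\Lambda x_{(2)}$ to the others. This bounds the left side of \eqref{eq:Delta} by $CN\Lambda^be^{-bz}x_{(1)}^ax_{(2)}^\gamma$. Since $\gamma\le a$, \eqref{eq:Delta} follows. The next assertion follows from $Tu-Lu=E[\Delta(\cdot,X_1,\dots,X_N)]$.

For \eqref{eq:Q}, let $\eta_z=\eta e^{-z^+/2}$. If $F\oplus Q>e^z$, then $F>(1-\eta_z)e^z$ or $Q>\eta_ze^z$. Since $k(-\log y)\le C(1\wedge y^a)$, we have $|(Tu)'(z)|\le Ce^{-az^+}$. It remains to note that $a+1/2\ge b$.
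\end{proof}

\medskip
Thus a moment of order slightly below $\theta$ controls the nonlinear part at an order slightly above $\theta$. This gives the tail of every solution, with no moment assumption on the solution itself.

\begin{prop}\label{P.Tail}
Let $0<X<\infty$ solve $X\eqd F(X_1,\dots,X_N)\oplus Q$, where $Q\equiv0$ is allowed. Then $\theta=\sup\{s:E[X^s]<\infty\}$ is a root of $m(s)=1$, and the tail function of $X$ satisfies
\begin{equation}\label{eq:tail}
u(z)=e^{-\theta z}h(z)+O(e^{-(\theta+\epsilon)z}),\qquad z\to\infty.
\end{equation}
Here $\epsilon>0$, and $h$ is a nonzero polynomial whose degree is less than the multiplicity of the root. If $Q\equiv0$, the derivative of the remainder is also $O(e^{-(\theta+\epsilon)z})$.
\end{prop}

\begin{proof}
Choose $\ell>0$ with $E[\sum_i1(C_i>e^{-\ell})]>1$. Considering the event that exactly one input exceeds $e^z$, we get
$$u(z-\ell)\ge u(z)\,E\Big[(1-u(z))^{N-1}\sum_i1(C_i>e^{-\ell})\Big]\ge(1+c)u(z)$$
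for large $z$. Hence $\theta>0$. Also $E[X^s]\ge E[C_i^s1(N\ge i)]E[X^s]$, and the first factor exceeds $1$ for a suitable $i$ and large $s$. Hence $\theta<\infty$.

By Lemma \ref{L.Delta} with this $\theta$, the function $r=u-Lu$ is $O(\omega)$. Write $\hat w(s)=\int e^{sz}w(z)\,dz$. Then $\hat r$ is analytic in $0<\operatorname{Re}s<b$ and bounded on closed substrips, and
\begin{equation}\label{eq:Mellin}
(1-m(s))\,\hat u(s)=\hat r(s),\qquad0<\operatorname{Re}s<\theta .
\end{equation}
Landau's theorem \cite[Chapter II, \S5]{Wid} states that the Laplace transform of a positive measure is singular at its abscissa of convergence. Therefore $m(\theta)=1$, and $\hat r/(1-m)$ has a genuine pole at $\theta$.

By (A3), $|m(\theta+it)|<1$ for $t\ne0$, and $m(s)=O(1/|\operatorname{Im}s|)$ uniformly on closed substrips. So for small $\epsilon$ there is no other pole with $|\operatorname{Re}s-\theta|\le\epsilon$. Now $u=r+Lr+L^2u$, and the first two terms are $O(e^{-bz})$. The third is continuous, and its transform $m^2\hat r/(1-m)$ is $O(|\operatorname{Im}s|^{-2})$. We invert it along $\operatorname{Re}s=\theta-\epsilon$ and move the contour to $\operatorname{Re}s=\theta+\epsilon$. This gives \eqref{eq:tail}, with $-e^{-\theta z}h(z)$ equal to the residue of $e^{-sz}\hat u(s)$ at $\theta$.

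If $Q\equiv0$, then $u'=Lu'+r'$ with $r'=O(\omega)$, and the transform of $u'$ is $-s\hat u(s)$. The same argument gives the last assertion.
\end{proof}

\medskip
From now on $(\lambda,R)$ is the solution given by Lemma \ref{L.Exist}, and $U$ is its tail function.

\begin{theo}\label{T.Fixed}
We have $\lambda\ge\lambda_0$. Let $\alpha$ be the largest root of $m(s)=\lambda^s$. The expectation $\cE$ in \eqref{eq:E} converges absolutely, and for some $0<H<\infty$, as $t\to\infty$:
\begin{enumerate}
\item if $\cE>0$, then $\lambda>\lambda_0$ and $P(R>t)\sim Ht^{-\alpha}$;
\item if $\cE=0$, then $\lambda=\lambda_0$ and $P(R>t)\sim Ht^{-\alpha}$;
\item if $\cE<0$, then $\lambda=\lambda_0$ and $P(R>t)\sim Ht^{-\alpha}\log t$.
\end{enumerate}
\end{theo}

\begin{remark}
When $\lambda=1$, the proof gives $H=\cE/(\alpha m'(\alpha))$ in the first case, which is the usual implicit renewal formula. In the third case it gives $H=-2\cE/(\alpha m''(\alpha))$.
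\end{remark}

\begin{proof}
Dividing $A$ by $\lambda$, we may assume that $\lambda=1$. Proposition \ref{P.Tail} provides a root $\theta$ of $m(s)=1$, so $\lambda_0\le1$. If there are two roots, Lemma \ref{L.Exist} shows that the moments between them are finite. Hence $\theta=\alpha$.

We have $\alpha\int e^{\alpha z}\Theta(e^{-z}y)\,dz=E[(Ay)^\alpha]$. So \eqref{eq:Delta} and Fubini's theorem show that $\cE$ converges absolutely and equals $\alpha\hat r(\alpha)$. Let $d$ be the degree of $h$ and $H$ its leading coefficient, which is positive because $U\ge0$. Then $\hat U(s)\sim H(\alpha-s)^{-d-1}$ as $s\uparrow\alpha$. We let $s\uparrow\alpha$ in \eqref{eq:Mellin}. If $\lambda_0<1$, then $d=0$ and $\hat r(\alpha)=Hm'(\alpha)>0$. If $\lambda_0=1$, then $\hat r(\alpha)=0$ when $d=0$, and $\hat r(\alpha)=-Hm''(\alpha)/2<0$ when $d=1$.
\end{proof}

\section{Endogeny}\label{S.Endo}

In the proofs of this section and the next we normalize $\lambda=1$, so that $TU=U$, and we take $\theta=\alpha_0$ in \eqref{eq:ab}. The density $\phi=-U'$ is continuous and positive, and tends to $0$ at $-\infty$. By Proposition \ref{P.Tail}, $\phi/U\to\alpha$ at $+\infty$. Hence $\phi$ and $U$ are comparable on every right half-line.

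When $\cE\le0$ we have $\alpha=\alpha_0$, and we define a random variable $Y$ by $E[w(Y)]=E[\sum_iC_i^\alpha w(\log C_i)]$. It has a positive density, exponential tails, mean zero and variance $\sigma^2=m''(\alpha)$. Moreover,
\begin{equation}\label{eq:Y}
L(e^{-\alpha\,\cdot}\,w)(z)=e^{-\alpha z}E[w(z-Y)].
\end{equation}

We now linearize $T$ at $U$. Let $K(z,dy)$ be the positive measure with distribution function, up to a constant,
$$y\mapsto E\Big[\sum_{i=1}^N\Theta\big(e^{-z}G(R_1,\dots,R_{i-1},e^y,R_{i+1},\dots,R_N)\big)\Big],$$
and let $Kw(z)=\int w(y)K(z,dy)$. The total mass is at most $E[N]$. For a right-continuous $w$ of bounded variation with $w(\infty)=0$, put
$$\|w\|=\int(1+e^{az})\,|dw(z)| .$$

\begin{lemma}\label{L.Lin}
\begin{enumerate}
\item[(a)] If $\|w\|<\infty$, then $Kw$ is continuous and $|Kw-Lw|\le C\|w\|\,\omega$.
\item[(b)] If $u$ is a tail function and $\|u-U\|\le1$, then $|Tu-U-K(u-U)|\le C\|u-U\|^2\omega$.
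\item[(c)] If $w\ge0$ and $w>0$ on a right half-line, then $Kw>0$ everywhere.
\item[(d)] There are $\rho<1$ and $M>0$ such that $K1\le\rho$ on $(-\infty,-M]$. Consequently,
\begin{equation}\label{eq:Komega}
K\omega\le\rho\,\omega+C\omega1_{(-M,\infty)}.
\end{equation}
\end{enumerate}
The same statements hold if $\theta=\alpha$ is used in \eqref{eq:ab}.
\end{lemma}

\begin{proof}
Let $\mu$ be the law of $R$. It has a moment of order $a$ for either choice of $\theta$. Let $\nu$ be the signed measure on $[0,\infty)$ with total mass zero and $\nu((e^z,\infty))=w(z)$. Then $\int(1+x^a)\,d|\nu|\le2\|w\|$, and by Fubini's theorem
$$Kw(z)=E\Big[\sum_i\int\Theta\big(e^{-z}G(R_1,\dots,R_{i-1},x,R_{i+1},\dots,R_N)\big)\nu(dx)\Big].$$
This is continuous in $z$. Given $(N,G)$, consider the polynomial $I(t)=\int\Delta(z,\cdot)\,d(\mu+t\nu)^{\otimes N}$. Since $\nu$ has mass zero, $E[I'(0)]=Kw-Lw$. The $j$th derivative of $I$ is a sum of at most $N^j$ integrals, each with $j$ factors equal to $\nu$. So \eqref{eq:Delta} gives $|I'(0)|\le CN^4\Lambda^b\|w\|\omega$, which proves (a).

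If $w=u-U$ and $\|w\|\le1$, then $\mu+t\nu$, $0\le t\le1$, are probability measures with bounded moments of order $a$. Hence $|I''(t)|\le CN^5\Lambda^b\|w\|^2\omega$. Since $E[I(1)]=Tu-Lu$ and $E[I(0)]=U-LU$, Taylor's formula gives (b).

On the event $G({\bf e}_i)>0$, the $i$th term in the definition of $K$ is less than $1$ and tends to $1$ as $y\to\infty$. This proves (c). Finally,
$$K1(z)\le E\Big[\sum_i\big(1-\Theta(e^{-z}G(R_1,\dots,R_{i-1},0,R_{i+1},\dots,R_N))\big)\Big]\to f'(1)<1$$
as $z\to-\infty$. Inequality \eqref{eq:Komega} then follows from (a) and $L\omega\le C\omega$.
\end{proof}

\medskip
We will perturb $U$ in the direction of the nonincreasing function
$$g(z)=e^{-\alpha_0z^+}\quad\text{if }\cE>0,\qquad g(z)=(1+\alpha z^+)^{1/2}e^{-\alpha z^+}\quad\text{if }\cE\le0 .$$
It satisfies $\|g\|<\infty$ and $\omega\le g$, with $\omega=o(g)$ at $+\infty$. If $\cE>0$, then $Lg\le m(\alpha_0)g$ on $[0,\infty)$, and $m(\alpha_0)<1$. If $\cE\le0$, then \eqref{eq:Y} and Taylor's formula give $g-Lg\ge cz^{-3/2}e^{-\alpha z}$ for large $z$. By Lemma \ref{L.Lin}(a),(d), after increasing $M$ and $\rho<1$,
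\begin{equation}\label{eq:g}
g-Kg\ge c\,\omega\ \text{ for }|z|\ge M,\qquad\text{and if }\cE>0,\quad Kg\le\rho g\ \text{ for }|z|\ge M .
\end{equation}

Suppose that $\cE\ge0$. By Proposition \ref{P.Tail}, $g/U$ eventually increases to infinity. Since also $\phi$ is bounded below on compact sets,
$$w_q^+=(U+qg)\wedge1\qquad\text{and}\qquad w_q^-=(U-qg)^+$$
are tail functions for small $q>0$. They satisfy $\|w_q^\pm-U\|\le Cq$. Indeed, the truncation at $1$ adds variation $q$ on the negative half-line, while $U-w_q^-$ is nonincreasing and lies between $0$ and $qg$. Lemma \ref{L.Lin}(b) and the positivity of $K$ give
\begin{equation}\label{eq:wq}
\pm(Tw_q^\pm-U)\le qKg+Cq^2\omega .
\end{equation}

\begin{lemma}\label{L.Slide}
Let $\cE\ge0$ and $\lambda=1$, and let $u$ be a proper tail function. Suppose that $Tu\le u$, or that $u\le Tu$ and $u\le2U$. Then $u$ is a shift of $U$.
\end{lemma}

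\begin{proof}
By \eqref{eq:strict} it is enough to show that $Tu$ is a shift of $U$. We therefore replace $u$ by $Tu$, which is continuous and satisfies the same inequality with respect to $T$. In the second case the new $u$ is at most $2LU+C\omega\le2U+C\omega$, which is $o(g)$ at $+\infty$.

Suppose that $Tu\le u$, and let $q$ be small. The inequality $u(\cdot+s)\ge U-qg$ holds for very negative $s$ and fails for large $s$. It is strict outside a compact set of $z$, locally uniformly in $s$. So for the largest admissible value $s=s_q$, equality holds at some point $z_q$. At that point, by \eqref{eq:wq},
$$U-qg=u(\cdot+s_q)\ge Tu(\cdot+s_q)\ge Tw_q^-\ge U-qKg-Cq^2\omega .$$
Thus $g-Kg\le Cq\,\omega$ at $z_q$, and \eqref{eq:g} forces $|z_q|\le M$ for small $q$. Then $u(z_q+s_q)$ stays in a compact subset of $(0,1)$, so $s_q$ is bounded. Letting $q\to0$ along a subsequence, we find an $s$ such that $u(\cdot+s)\ge U$, with equality at some point. If $u(\cdot+s)\ne U$, then \eqref{eq:strict} would give $u(\cdot+s)\ge Tu(\cdot+s)>U$ everywhere. Hence $u(\cdot+s)=U$.

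In the second case take the smallest $s$ with $u(\cdot+s)\le U+qg$. It exists, and there is a contact point, because $u$ is proper and $u=o(g)$ at $+\infty$. At the contact point $U+qg\le Tw_q^+\le U+qKg+Cq^2\omega$, and we conclude in the same way.
\end{proof}

\medskip
The next lemma will also be applied with the marks $Q_{\bf i}$ included in $\cF_n$.

\begin{lemma}\label{L.Log}
Suppose that $m(\alpha)=1$ and $m'(\alpha)=0$. Let $X_{\bf i}$ be copies of a finite variable $X$, such that those of length $n$ are i.i.d. and independent of $\cF_n$, and $X_\emptyset\ge\Pi_{\bf i}X_{\bf i}$ for ${\bf i}\in\mathcal T_n$. If $P(X>t)\sim Ht^{-\alpha}\log t$ with $H>0$, then $X_\emptyset$ is not $\cF_\infty$-measurable.
\end{lemma}

\begin{proof}
We use the following result of \cite{BiKy}; see also \cite[Appendix A]{Aid}. Suppose that $m(0+)>1$, $m(\alpha)=1$, $m'(\alpha)=0$ and $m''(\alpha)<\infty$, and that $\sum_iC_i^\alpha(1+\log^+(1/C_i))$ has a second moment. Then almost surely
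$$\sum_{{\bf i}\in\mathcal T_n}\Pi_{\bf i}^\alpha\to0\qquad\text{and}\qquad\sum_{{\bf i}\in\mathcal T_n}\Pi_{\bf i}^\alpha\log(1/\Pi_{\bf i})\to D_\infty,$$
where $P(D_\infty>0)>0$. These hypotheses hold here. Hence, for each $t>0$,
$$P(X_\emptyset\le t\mid\cF_n)\le\exp\Big(-\sum_{{\bf i}\in\mathcal T_n}P(\Pi_{\bf i}X_{\bf i}>t\mid\cF_n)\Big)\to\exp(-Ht^{-\alpha}D_\infty).$$
If $X_\emptyset$ were $\cF_\infty$-measurable, the left side would converge to $1(X_\emptyset\le t)$. This would force $X_\emptyset=\infty$ on $\{D_\infty>0\}$.
\end{proof}

\begin{theo}\label{T.Endo}
The solution $R$ is endogenous if and only if $\cE\ge0$.
\end{theo}

\begin{proof}
If $\cE<0$, apply Theorem \ref{T.Fixed} and Lemma \ref{L.Log}. Let $\cE\ge0$. As in \cite{AB}, take two versions $\{R_{\bf i}\}$ and $\{R'_{\bf i}\}$ that are conditionally independent given $\cF_\infty$. The pairs $(R_i,R_i')$ of the first generation are i.i.d. copies of $(R_\emptyset,R'_\emptyset)$, independent of $(N_\emptyset,F_\emptyset)$. Let $u$ and $v$ be the tail functions of $R_\emptyset\wedge R'_\emptyset$ and $R_\emptyset\vee R'_\emptyset$. Then $u+v=2U$, and the monotonicity of $F$ gives $Tu\le u$ and $v\le Tv$.

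By Lemma \ref{L.Slide}, $u=U(\cdot-s)$ and $v=U(\cdot-s')$. Taking characteristic functions, we get $e^{its}+e^{its'}=2$ for small $t$, so $s=s'=0$. Hence $R_\emptyset=R'_\emptyset$ a.s., which means that $R_\emptyset$ is $\cF_\infty$-measurable.
\end{proof}

\section{The iterates: $R^{(n+1)}=F(R^{(n)}_1,\dots,R^{(n)}_N)$}\label{S.Iter}

The main work is in the case $\cE\le0$, which we assume in the next two lemmas. Recall that $U(z)\sim Hz^de^{-\alpha z}$ with $d\in\{0,1\}$, and put $\kappa=d+1/2$. We will compare the iterates with $U$ multiplied by an approximate solution of the radial heat equation in dimension $2d+1$. Such solutions decay like $n^{-\kappa}$, which is the source of the exponents $1/2$ and $3/2$. The comparison function has an error of order $1/n$ near the origin, and the following function corrects it.

\begin{lemma}\label{L.Corr}
There are $\eta,z_0>0$ such that $g_*(z)=\eta\,\omega(z)-e^{-\alpha z}((z-z_0)^+)^{d+3/2}$ satisfies
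$$g_*-Kg_*\ge c\,U(z)(1+z^+)^{-1/2}\qquad\text{on }\mathbb R .$$
\end{lemma}

\begin{proof}
Let $g_0(z)=e^{-\alpha z}((z-z_0)^+)^{d+3/2}$. For $x\ge0$,
$$E\big[((x-Y)^+)^{d+3/2}\big]-x^{d+3/2}\ge c(1+x)^{d-1/2}.$$
This follows from the strict Jensen inequality on compact sets and from Taylor's formula for large $x$. For large $z_0$ we have $\|g_0\|\le1$. So \eqref{eq:Y} and Lemma \ref{L.Lin}(a) give, for $z\ge z_0$,
$$Kg_0-g_0\ge e^{-\alpha z}\big(c(1+z-z_0)^{d-1/2}-Ce^{-(b-\alpha)z}\big)\ge\tfrac c2\,e^{-\alpha z}(1+z-z_0)^{d-1/2},$$
once $z_0$ is large enough. For $z\le z_0$, the function $Kg_0-g_0=Kg_0$ is continuous and positive. Hence $Kg_0-g_0$ is nonnegative everywhere, and at least $cU(z)(1+z^+)^{-1/2}$ on $[-M,\infty)$. Now use \eqref{eq:Komega} and take $\eta$ small.
\end{proof}

\medskip
Let $\Omega(y)=(1+y^2)^{-2}$ and
$$\cA\Psi=\Psi_\tau-\kappa\Psi-\frac y2\Psi_y-\frac{\sigma^2}2\Big(\Psi_{yy}+\frac{2d}y\Psi_y\Big).$$
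Let $\Psi(\tau,y)$, $\tau\ge0$, be smooth and even in $y$. We call it an \emph{upper profile} (sign $+$) or a \emph{lower profile} (sign $-$) if
$$\inf_\tau\Psi(\tau,0)>0,\qquad\partial_\tau^i\partial_y^j\Psi=O\big((1+|y|)^{-4-j}\big)\ \text{ for all }i,j\ge0,\qquad\pm\cA\Psi\ge ce^{-\tau/5}\Omega,$$
uniformly in $\tau$ and $y$. Fix a smooth $\chi$ with values in $[0,1]$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Throughout we abbreviate $y=z^+/\sqrt n$. Given a profile, a number $B>0$ and an integer $n_0$, define for $n\ge n_0$
$$\tau_n=\log(n/n_0),\qquad x_n=\alpha^{-1}\log\big(n^{-\kappa}\Psi(\tau_n,0)\big),$$
$$V_n(z)=U(z)\frac{\Psi(\tau_n,y)}{\Psi(\tau_n,0)},\qquad\zeta_n(z)=\frac{g_*(z)\chi(y)}n,\qquad\psi_n=V_n\pm B\zeta_n .$$
Since $|g_*|+|g_*'|\le CU(z)(1+z^+)^{3/2}$, we have $\zeta_n=O(n^{-1/4}U(z)\Omega(y))$. Note also that $\psi_n=U\pm B\eta/n$ on $(-\infty,0]$.

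\begin{lemma}\label{L.Barrier}
Let $\Psi$ be an upper profile, let $B$ be large in terms of $\Psi$, and let $n_0$ be large in terms of $\Psi$ and $B$. Then for every tail function $u$ and every $n\ge n_0$,
$$u(\cdot+x_n)\le\psi_n\qquad\Longrightarrow\qquad Tu(\cdot+x_{n+1})\le\psi_{n+1}.$$
For a lower profile the same holds with both inequalities reversed.
\end{lemma}

\begin{proof}
Let $\ell_n=x_{n+1}-x_n=O(1/n)$. The constants in Steps 1 and 2 do not depend on $B$, $n_0$, $n$ or $z$. We use repeatedly that $e^{-(\alpha+\epsilon)z^+}=O(U(z)\Omega(y)/(1+z^+))$ for every $\epsilon>0$. In particular, this bound applies to $\omega$.

\emph{Step 1.} We show that
\begin{equation}\label{eq:res1}
V_{n+1}(z-\ell_n)-U(z)-K(V_n-U)(z)=\frac{U(z)}n\left[\frac{\cA\Psi(\tau_n,y)}{\Psi(\tau_n,0)}+\Omega(y)\,O\Big(\frac1{1+z^+}+\frac1n\Big)\right].
\end{equation}
For real $z$ let $J_n(z)=\Psi(\tau_n,z/\sqrt n)/\Psi(\tau_n,0)$. Since $\Psi$ is even, $|J_n-1|\le Cz^2/n$ and $|J_n'|\le C|z|/n$. As $a<\alpha$, it follows that $\|V_n-U\|=O(1/n)$. So the left side of \eqref{eq:res1} is $O(1/n)$, which settles the case $z\le1$.

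Let $z\ge1$. By Lemma \ref{L.Lin}(a) we may replace $K$ by $L$. Put $U_0(z)=e^{-\alpha z}h(z)$, so that $LU_0=U_0$ by \eqref{eq:Y}. By Proposition \ref{P.Tail}, for some $\epsilon>0$,
$$V_n(x)=U(x)-U_0(x)+U_0(x)J_n(x)+O\big(n^{-1}e^{-(\alpha+\epsilon)x}\big)\qquad\text{for all }x\in\mathbb R .$$
The same proposition shows that shifting $U-U_0$ by $\ell_n$ changes it by $O(n^{-1}e^{-(\alpha+\epsilon)z})$. Up to an admissible error, the left side of \eqref{eq:res1} is therefore
\begin{equation}\label{eq:W}
(U_0J_{n+1})(z-\ell_n)-L(U_0J_n)(z)=e^{-\alpha(z+x_n)}\big(W(n+1,z-\ell_n)-E[W(n,z-Y)]\big),
\end{equation}
where $W(t,z)=h(z)\Phi(t,z)$ and $\Phi(t,z)=t^{-\kappa}\Psi(\log(t/n_0),z/\sqrt t)$. The definition of a profile gives
$$|\partial_t^i\partial_z^j\Phi|\le Ct^{-\kappa-i}(\sqrt t+|z|)^{-j}\,\Omega(z/\sqrt t),\qquad|\Phi_z|\le Ct^{-\kappa-1}|z|\,\Omega(z/\sqrt t).$$
Hence $|W_{tt}|+t^{-1}|W_z|+|W_{zzz}|$ is bounded by a constant times
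$$t^{-\kappa-1}(1+|z|)^d\,\Omega(z/\sqrt t)\Big(\frac1{1+|z|}+\frac1t\Big).$$
This majorant changes by at most a factor $C(1+|Y|)^5$ when $z$ moves by at most $|Y|$. So, by Taylor's formula, the difference on the right of \eqref{eq:W} equals $W_t-\frac{\sigma^2}2W_{zz}$ at $(n,z)$, up to a constant times the majorant. Finally,
$$W_t-\tfrac{\sigma^2}2W_{zz}=h(z)\,n^{-\kappa-1}\cA\Psi(\tau_n,y)+\sigma^2\big(d\,h(z)/z-h'(z)\big)\Phi_z .$$
The last term vanishes if $d=0$ and is $O(n^{-\kappa-1}\Omega(y))$ if $d=1$, so it is also within the majorant. Since $e^{-\alpha x_n}n^{-\kappa}=1/\Psi(\tau_n,0)$, we obtain \eqref{eq:res1} on replacing $U_0$ by $U$.

\emph{Step 2.} We show that
\begin{equation}\label{eq:res2}
\zeta_{n+1}(z-\ell_n)-K\zeta_n(z)\ge\frac{U(z)}n\left[\frac{c\,\chi(y)}{(1+z^+)^{1/2}}-Cn^{-1/4}\Omega(y)\right].
\end{equation}
The bound on $g_*$ and $g_*'$ gives $\zeta_{n+1}(z-\ell_n)-\zeta_n(z)=O(n^{-5/4}U(z)\Omega(y))$. Let $\chi_n(z)=\chi(z/\sqrt n)$. By Lemma \ref{L.Corr}, it remains to prove that
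$$K(g_*\chi_n)-\chi_nKg_*=O(n^{-1/4}U(z)\Omega(y)).$$
Write $K=(K-L)+L$. By Lemma \ref{L.Lin}(a), the contribution of $K-L$ is $O(\omega)$, which is enough for $y\ge1$. For $y\le1$ that contribution equals $(K-L)(g_*(\chi_n-1))$, which is $O(\omega/n)$.

For $z\le0$, the contribution of $L$ is at most $C\sup|g_*(\chi_n-1)|=O(1/n)$ in absolute value. For $z\ge0$ put $\bar g(z)=e^{\alpha z}g_*(z)$. The contribution of $L$ is then $e^{-\alpha z}$ times
$$E\big[(\bar g(z-Y)-\bar g(z))(\chi_n(z-Y)-\chi_n(z))\big]+\bar g(z)\,E\big[\chi_n(z-Y)-\chi_n(z)\big].$$
Since $E[Y]=0$, this is $O\big((1+z)^{d+1/2}n^{-1/2}+(1+z)^{d+3/2}n^{-1}\big)$, which is $O((1+z)^dn^{-1/4})$ for $y\le3$. For $y\ge3$ only the event $Y\ge z/3$ contributes, and the expression is $O(e^{-cz})$. This proves \eqref{eq:res2}.

\emph{Step 3.} We add $B$ times \eqref{eq:res2} to $\pm$\eqref{eq:res1}, and use $\pm\cA\Psi(\tau_n,y)\ge cn^{-1/5}\Omega(y)$. For $y\le1$, the error term containing $1/(1+z^+)$ is absorbed by the first term of \eqref{eq:res2} when $B$ is large. For $y\ge1$ we have $1/(1+z^+)\le n^{-1/2}$. Hence, for large $n_0$,
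\begin{equation}\label{eq:res3}
\pm\big(\psi_{n+1}(z-\ell_n)-U(z)-K(\psi_n-U)(z)\big)\ge cn^{-6/5}U(z)\Omega(y).
\end{equation}

The function $\psi_n$ need not be a tail function. We therefore introduce
$$w(z)=1\wedge\inf_{x\le z}\psi_n(x)\quad\text{(upper case)},\qquad w(z)=\sup_{x\ge z}\psi_n(x)^+\quad\text{(lower case)}.$$
By the hypothesis on $u$, this is a tail function lying between $u(\cdot+x_n)$ and $\psi_n$. On $[0,n^{1/4}]$ we have $\psi_n=(1+o(1))U$ and $\psi_n'=-(1+o(1))\phi$, and everywhere $|\psi_n|\le CU$. So $w=\psi_n\wedge1$ on $(-\infty,n^{1/4}/2]$. To the right of this interval $w$ is monotone and at most $CU$, and that region contributes $o(1/n)$ to $\|w-U\|$. The truncation at $1$ contributes $O(B/n)$. Thus $\|w-U\|=O(B/n)$. By Lemma \ref{L.Lin}(b) and the positivity of $K$,
$$\pm Tu(\cdot+x_n)\le\pm Tw\le\pm\big(U+K(\psi_n-U)\big)+CB^2n^{-2}\omega .$$
By \eqref{eq:res3}, the right side is at most $\pm\psi_{n+1}(\cdot-\ell_n)$ when $n_0$ is large.
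\end{proof}

\medskip
We can now prove our main result, in which $\cE$ has any sign.

\begin{theo}\label{T.Main}
Assume (A1)--(A3), and let $\lambda$, $R$, $\alpha$ and $\cE$ be as in Theorem \ref{T.Fixed}. Let $\kappa=0$, $1/2$ or $3/2$ according as $\cE>0$, $\cE=0$ or $\cE<0$. Suppose that $R^{(0)}>0$ has a finite moment of some order greater than $\alpha_0$. Then there is a constant $0<c<\infty$ such that
$$n^{\kappa/\alpha}\lambda^{-n}R^{(n)}\Rightarrow cR,\qquad n\to\infty .$$
For constant $R^{(0)}$, the left side converges in probability on the tree if and only if $\cE\ge0$.
\end{theo}

\begin{remarks}
(a) The theorem applies to every pair with the properties in Lemma \ref{L.Exist}. It therefore shows that $\lambda$ is unique and that $R$ is unique up to scale. (b) If $\lambda'X\eqd F(X_1,\dots,X_N)$ with $0<X<\infty$, then $\lambda'\ge\lambda$, as one sees by starting from $X\wedge1$.
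\end{remarks}

\begin{proof}
Normalize $\lambda=1$ and let $u_n$ be the tail function of $R^{(n)}$.

\medskip\noindent\textbf{The case $\cE>0$.} By \eqref{eq:g} and \eqref{eq:wq}, there is a $\rho'<1$ such that, for small $q$,
$$\pm(Tw_q^\pm-U)\le\rho'qg+Cq1_{[-M,M]}.$$
Fix $\rho_1\in(\rho',1)$. A shift by $Bq$ changes $U$ by at least $cBq$ on $[-M,M]$, and changes $g$ by a factor of at most $e^{\alpha_0Bq}$. So, for a large $B$ and all $q\le q_0$,
\begin{equation}\label{eq:onestep}
Tw_q^+\le w^+_{\rho_1q}(\cdot-Bq),\qquad Tw_q^-\ge w^-_{\rho_1q}(\cdot+Bq).
\end{equation}
Let $B'=B/(1-\rho_1)$. Iterating, we find that for $q\le q_0$ and all $n$,
\begin{equation}\label{eq:stab}
u\le U+qg\qquad\Longrightarrow\qquad T^nu\le(U+\rho_1^nqg)(\cdot-B'q),
\end{equation}
and symmetrically from below.

Call $s$ an upper shift if $u_n\le U(\cdot-s)+o(1)g$ uniformly as $n\to\infty$, and define lower shifts symmetrically. Since $u_0$ is proper and $u_0=O(g)$, it lies between a shift of $w^-_{q_0}$ and a shift of $w^+_{q_0}$. So both kinds of shift exist. Since $\phi\le Cg$, there is a least upper shift $s^+$ and a greatest lower shift $s^-\le s^+$. We must show that they coincide.

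Let $u$ be a locally uniform limit of a subsequence $u_{n_j}$, so that $u\le U(\cdot-s^+)$. Suppose that $u\ne U(\cdot-s^+)$, and translate so that $s^+=0$. Then $u_{n_j+1}\to Tu$, and $Tu<U$ by \eqref{eq:strict}. Since $\phi/g\to0$ at $\pm\infty$, there is an $M'$ such that
$$|U(z)-U(z+\epsilon)|\le\frac{|\epsilon|}{4B'}\,g(z+\epsilon)\qquad\text{for }|z|\ge M',\ |\epsilon|\le1 .$$
Choose a small $\epsilon>0$ with $Tu<U(\cdot+\epsilon)$ on $[-M',M']$. For large $j$ we then have $u_{n_j+1}\le(U+\frac\epsilon{2B'}g)(\cdot+\epsilon)$ on all of $\mathbb R$. By \eqref{eq:stab}, $-\epsilon/2$ is an upper shift, a contradiction. So $u=U(\cdot-s^+)$. Symmetrically $u=U(\cdot-s^-)$, and hence $s^+=s^-$.

\medskip\noindent\textbf{The case $\cE\le0$.} Let $v_n(z)=u_n(z-\frac\kappa\alpha\log n)$ and $\Gamma(y)=e^{-y^2/(2\sigma^2)}$. Note that $\cA\Gamma=0$. We now call $s$ an upper shift if, as $n\to\infty$,
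\begin{align}
v_n(z)&\le U(z-s)+O(1/n)&&\text{uniformly in }z\le0,\label{eq:up1}\\
v_n(z)&\le U(z-s)\big(\Gamma(y)+o(1)\Omega(y)\big)&&\text{uniformly in }z\in\mathbb R .\label{eq:up2}
\end{align}
Lower shifts are defined by the reverse inequalities. No lower shift exceeds an upper one.

\emph{Profiles give shifts.} Let $\Psi$ be an upper profile with $\Psi(\tau,\cdot)=c_\infty\Gamma+o(1)\Omega$ as $\tau\to\infty$, and let $B$ and $n_0$ be as in Lemma \ref{L.Barrier}. Then $\psi_n=U+O(1/n)$ and $\psi_n=U(z)(\Gamma(y)+o(1)\Omega(y))$, both uniformly in $z$. A bounded change of $n$ or $z$ changes $\Gamma(y)$ by $o(1)\Omega(y)$. Lemma \ref{L.Barrier} therefore gives, for any $j\ge0$ and $s_0\in\mathbb R$,
\begin{equation}\label{eq:rule}
u_j(\cdot+s_0+x_{n_0})\le\psi_{n_0}\quad\Longrightarrow\quad\text{every }s>s_0+\alpha^{-1}\log c_\infty\text{ is an upper shift.}
\end{equation}
The symmetric statement holds for lower profiles.

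\emph{Shifts exist.} Let $\Psi_1=D(2-e^{-\tau/5})\Gamma+e^{-\tau/5}\Omega$, where $D$ is a constant. Then
$$\cA\Psi_1=e^{-\tau/5}\big(D\Gamma/5-\Omega/5+\cA\Omega\big).$$
The ratio $\cA\Omega/\Omega$ is bounded and tends to $2-\kappa\ge1/2$ at infinity. So $\Psi_1$ is an upper profile for a large $D$, which we fix. For small $\epsilon$, the functions $\Gamma\pm\epsilon\Psi_1$ are an upper and a lower profile. Take $n_0$ large. In the upper case, $\psi_{n_0}\ge1$ on a left half-line and $\psi_{n_0}\ge cU(z)\Omega(y)$ everywhere. So $\psi_{n_0}$ dominates a shift of $u_0$, by the moment assumption. In the lower case, $\sup\psi_{n_0}<1$ and $\psi_{n_0}\le0$ on a right half-line. So $\psi_{n_0}$ lies below a shift of $u_0$. By \eqref{eq:rule}, the infimum $s^+$ of the upper shifts and the supremum $s^-$ of the lower shifts are finite. It remains to show that $s^+=s^-$.

\emph{Compactness on the diffusive scale.} Let $Z_n(x)=e^{\alpha x}u_n(x)$. By \eqref{eq:up2}, $Z_n\le Cn^{-1/2}$ and $u_n\le CU$ for large $n$. So Lemma \ref{L.Delta} and \eqref{eq:Y} give
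$$Z_{n+1}(x)=E[Z_n(x-Y)]+O(e^{-(b-\alpha)x}),\qquad x\ge0 .$$
Let $S_l$ be a random walk with steps distributed as $Y$. Take $l=\lfloor\epsilon n\rfloor$ with $\epsilon\le1/2$, and $x\ge\sqrt n/2$. We iterate the last identity $l$ times, stopping if the walk started at $x$ falls below $\sqrt n/4$. By Kolmogorov's inequality this happens with probability $O(\epsilon)$. Hence, for large $n$,
$$Z_n(x)=E[Z_{n-l}(x-S_l)]+O(\epsilon n^{-1/2}).$$
Since $Y$ has a density, the central limit theorem for $S_l$ holds in total variation (Prokhorov's theorem). Therefore
$$\sqrt n\,|Z_n(x)-Z_n(x')|\le C\epsilon+C\frac{|x-x'|}{\sqrt{\epsilon n}}+o(1),\qquad x,x'\ge\sqrt n/2 .$$
Uniformly for $1\le y\le2$,
$$p_n(y):=\frac{v_n(y\sqrt n)}{U(y\sqrt n)}=\frac{1+o(1)}{Hy^d}\,\sqrt n\,Z_n\Big(y\sqrt n-\frac\kappa\alpha\log n\Big).$$
So the $p_n$ are bounded and asymptotically equicontinuous. Along a subsequence they converge uniformly on $[1,2]$ to a continuous $p$, and $e^{\alpha s^-}\Gamma\le p\le e^{\alpha s^+}\Gamma$.

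\emph{Both inequalities are equalities.} Suppose that $p\ne e^{\alpha s^+}\Gamma$. Choose a smooth even function $\beta\ge0$, not identically zero and supported in $1<|y|<2$, such that $\beta\le\frac12e^{\alpha s^+}\Gamma$ and $p\le e^{\alpha s^+}\Gamma-\beta$ on $[1,2]$. On radial functions in $\mathbb R^{2d+1}$, the equation $\cA\Psi=0$ is the forward equation of an Ornstein--Uhlenbeck process. Its solution $\Psi_2$ with initial value $\beta$ has Fourier transform
$$\hat\beta(e^{-\tau/2}\xi)\,\exp\big(-\sigma^2(1-e^{-\tau})|\xi|^2/2\big).$$
So $\Psi_2$ and its $\tau$-derivatives are bounded in the Schwartz space, and in that space $\Psi_2\to c_\beta\Gamma$ with $c_\beta>0$. The evolution preserves positivity, so $0\le\Psi_2\le\frac12e^{\alpha s^+}\Gamma$. Choose an upper shift $s$ close to $s^+$, and a small $\epsilon>0$, such that the upper profile
$$\Psi=e^{\alpha s}\Gamma-\Psi_2+\epsilon\Psi_1\qquad\text{has}\qquad c_\infty=e^{\alpha s}-c_\beta+2D\epsilon<e^{\alpha s^+}.$$

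Define $s'>s$ by $e^{\alpha s'}=\Psi(0,0)$. We claim that if $B$ is large, and $n=n_0$ is a large member of the subsequence, then $u_n(\cdot+x_n)\le\psi_n$. Equivalently, the claim is that $v_n(z+s')\le\psi_n(z)$ for all $z$.

For $z\le-|s'|$ this follows from \eqref{eq:up1} when $B$ is large, because there $\psi_n=U+B\eta/n$. Fix such a $B$, and suppose that the claim fails at points $z_n\ge-|s'|$ for infinitely many $n$ in the subsequence. We may assume that $z_n$ has a limit. If the limit $z$ is finite, then \eqref{eq:up2} gives
$$\limsup v_n(z_n+s')\le U(z+s'-s)<U(z)=\lim\psi_n(z_n).$$
If $z_n\to\infty$, we use \eqref{eq:up2} together with $p_n\to p$. With all functions of $y$ evaluated at $z_n/\sqrt n$,
\begin{align*}
v_n(z_n+s')&\le e^{-\alpha s'}U(z_n)\big(e^{\alpha s}\Gamma-\beta+o(1)\Omega\big),\\
\psi_n(z_n)&\ge e^{-\alpha s'}U(z_n)\big(e^{\alpha s}\Gamma-\beta+(\epsilon-o(1))\Omega\big).
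\end{align*}
Both alternatives contradict the choice of $z_n$, so the claim holds.

By \eqref{eq:rule} with $j=n_0$ and $s_0=0$, there is an upper shift smaller than $s^+$, which is impossible. Hence $p=e^{\alpha s^+}\Gamma$. The same argument with a lower shift $s$ and the lower profile $e^{\alpha s}\Gamma+\Psi_2-\epsilon\Psi_1$ shows that $p=e^{\alpha s^-}\Gamma$. Therefore $s^+=s^-$ and $v_n\to U(\cdot-s^+)$, which is the asserted convergence with $c=e^{s^+}$.

\medskip\noindent\textbf{Convergence in probability.} Let $R^{(0)}$ be constant, let $X_n=n^{\kappa/\alpha}R^{(n)}/c$, and let $\varphi$ be bounded, continuous and strictly increasing. For fixed $j$, the variable $X_n$ is obtained by applying the first $j$ generations of the tree to i.i.d. inputs. These inputs are independent of $\cF_j$ and converge in distribution to $R$. Hence
$$E[\xi\,\varphi(X_n)]\to E[\xi\,\varphi(R_\emptyset)]$$
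for every bounded $\cF_j$-measurable $\xi$, and so for every bounded $\cF_\infty$-measurable $\xi$. Thus $\varphi(X_n)$ converges weakly in $L^2$ to $E[\varphi(R_\emptyset)\mid\cF_\infty]$, while its norm converges to that of $\varphi(R_\emptyset)$. It converges strongly if and only if $R_\emptyset$ is $\cF_\infty$-measurable. Theorem \ref{T.Endo} completes the proof.
\end{proof}

\section{The nonhomogeneous recursion: $R=F(R_1,\dots,R_N)\oplus Q$}\label{S.Lindley}

We no longer normalize $\lambda$. Consider
\begin{equation}\label{eq:Lindley}
X\eqd F(X_1,\dots,X_N)\oplus Q,
\end{equation}
where $\oplus$ is $\vee$ or $+$, and the $X_i$ are i.i.d. copies of $X\ge0$, independent of $(Q,N,F)$. We now mark the tree with copies of $(Q,N,F)$. The iterates started from $0$ increase to an $\cF_\infty$-measurable limit $R_{\min}\le\infty$. It is stochastically smaller than every solution, and it is itself a solution if it is finite.

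\begin{theo}\label{T.Lindley}
Assume (A1)--(A3). Let $Q\ge0$ have moments of all orders, with $P(Q>0)>0$. Then \eqref{eq:Lindley} has a finite solution if and only if
$$\lambda<1,\qquad\text{or}\qquad\lambda=1\ \text{ and }\ \cE<0 .$$
In that case
$$P(R_{\min}>t)\sim H_*t^{-\alpha_*},\qquad t\to\infty,$$
where $\alpha_*$ is the largest root of $m(s)=1$ and $0<H_*<\infty$.
\end{theo}

\begin{remark}
For $F(x)=\bigvee_iC_ix_i$, the choice $\oplus=\vee$ gives the equation of \cite{JO15}, and $\oplus=+$ gives the discounted tree sums. The weights alone determine the exponent. In general they do not determine whether a solution exists.
\end{remark}

\begin{proof}
\emph{Necessity.} The tail function $u$ of a finite solution $X$ satisfies $Tu\le u$. So $u(-\infty)\ge f(u(-\infty))$, and since $u(-\infty)>0$, the function $u$ is proper. The iterates of \eqref{eq:iter} started from $X\wedge1$ stay stochastically below $X$, so $\lambda\le1$ by Theorem \ref{T.Main}. If $\lambda=1$ and $\cE\ge0$, then $u$ is a shift of $U$ by Lemma \ref{L.Slide}. Then $Tu=u$, which forces $Q\le F(X_1,\dots,X_N)$ a.s. This is impossible, since the $X_i$ take arbitrarily small values.

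\emph{Sufficiency.} We use Lemma \ref{L.Lin} for $F/\lambda$, with $\theta=\alpha$. It is enough to find a tail function $w\le CU$, equal to $1$ on a left half-line, such that
\begin{equation}\label{eq:super}
Tw\le w-c\,\omega\qquad\text{on }\{w<1\}.
\end{equation}
Indeed, take $\eta$ small in \eqref{eq:Q}, and then replace $Q$ by $\epsilon Q$ with $\epsilon$ small. The right side of \eqref{eq:Q} is then at most $c\,\omega$ on $\{w<1\}$. By induction, the tail functions of all the iterates lie below $w$. By homogeneity, so does that of $\epsilon R_{\min}$.

If $\lambda<1$, let $\ell=-\log\lambda$ and $w=(U+q\omega)\wedge1$. Lemma \ref{L.Lin}(b) and \eqref{eq:Komega} give
$$Tw(z)\le U(z+\ell)+(\rho q+Cq^2)\,\omega(z)+CqU(z)1(z>-M-\ell).$$
Since $U(z+\ell)\le(1-c)U(z)$ for $z>-M-\ell$, this implies \eqref{eq:super} for small $q$.

Now let $\lambda=1$ and $\cE<0$. By (A3) we have $\|\phi\|<\infty$, so $\|U(\cdot-s)-U\|=O(|s|)$. Applying Lemma \ref{L.Lin}(b) to the fixed point $U(\cdot-s)$ and letting $s\to0$ gives $K\phi=\phi$. Choose $D$ with $Dg>\phi$ on $(-\infty,M]$, and let $g_1=\phi\wedge Dg$. Since $\phi(z)\sim\alpha Hze^{-\alpha z}$, we have $g_1=Dg<\phi$ on a right half-line.

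Where $g_1=\phi$, we have $g_1-Kg_1=K(\phi-g_1)>0$ by Lemma \ref{L.Lin}(c). Where $g_1=Dg$, we have $g_1-Kg_1\ge D(g-Kg)\ge c\,\omega$ by \eqref{eq:g}. So $g_1-Kg_1$ is nonnegative, and by continuity it is at least $c\,\omega$ on $[-M,\infty)$. By \eqref{eq:Komega}, for small $\eta'>0$ the function $g_2=g_1+\eta'\omega$ satisfies
$$g_2-Kg_2\ge c\,\omega\qquad\text{on }\mathbb R .$$
Since $\phi(-\infty)=0$, this remains true with a smaller $c$ if we smoothly cut $g_1$ to zero far enough to the left. Then $g_2$ is Lipschitz, constant near $-\infty$ and nonincreasing near $+\infty$. For small $q$, the function $w=(U+qg_2)\wedge1$ is therefore a tail function with $\|w-U\|\le Cq$. Lemma \ref{L.Lin}(b) gives \eqref{eq:super}.

\emph{The tail.} Since $w\le CU$, all moments of $R_{\min}$ of order less than $\alpha$ are finite. So Proposition \ref{P.Tail} applies with a root $\theta\ge\alpha$ of $m(s)=1$. If $\lambda<1$, then $m(\alpha)=\lambda^\alpha<1$, so $\theta$ is the larger of two simple roots. If $\lambda=1$, then $\theta=\alpha$ is a double root, and Lemma \ref{L.Log} rules out the logarithmic factor because $R_{\min}$ is $\cF_\infty$-measurable.
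\end{proof}

\section{Examples}\label{S.Examples}

The sign of $\cE$ can often be found without knowing $R$. In this section $N$ is constant, and
$$\mathcal G(x)=E\Big[F(x)^{\alpha_0}-\sum_{i=1}^N(C_ix_i)^{\alpha_0}\Big],\qquad x\in(0,\infty)^N .$$

\begin{cor}\label{C.Sign}
If $\mathcal G\equiv0$, then $\cE=0$. Otherwise, $\mathcal G\le0$ implies $\cE<0$, and $\mathcal G\ge0$ implies $\cE>0$.
\end{cor}

\begin{proof}
Whenever $\lambda=\lambda_0$ we have $\cE=E[\mathcal G(R_1,\dots,R_N)]$, where $\mathcal G$ is continuous and $R$ has a positive density. If $\mathcal G\le0$ and $R^{(0)}=1$, then $E[(R^{(n)})^{\alpha_0}]\le\lambda_0^{n\alpha_0}$. So $\lambda=\lambda_0$ by Theorem \ref{T.Main}, which gives the first two assertions. If $\mathcal G\ge0$ and $\mathcal G\not\equiv0$, then $\lambda=\lambda_0$ would give $\cE>0$, contrary to Theorem \ref{T.Fixed}. So $\lambda>\lambda_0$ and $\cE>0$.
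\end{proof}

\medskip
Consider the series-parallel graph of \cite{HJ} with lognormal cascade weights, $\log A\sim\mathcal N(0,\varsigma^2)$. Here $G(x)=x_1+x_2$ with probability $p\in(1/2,1)$. Otherwise $G(x)$ is $x_1\wedge x_2$ for the distance, or $x_1x_2/(x_1+x_2)$ for the resistance. Then $f(q)=q+(2p-1)q(1-q)$, and
$$\alpha_0=\varsigma^{-1}\sqrt{2\log2p},\qquad\log\lambda_0=\varsigma\sqrt{2\log2p}.$$
If $\alpha_0\ge1$, then $\mathcal G>0$, so both quantities converge in probability after an exponential normalization. If $\alpha_0<1$ and $x_2\le x_1$, concavity gives
$$\mathcal G(x)\le E[A^{\alpha_0}]\,x_2^{\alpha_0}\big(1-p(3-2^{\alpha_0})\big),$$
which is negative for large $\varsigma$. For strong disorder, therefore, distance and resistance both have the exact order $n^{-3/(2\alpha_0)}\lambda_0^n$. After this normalization they converge in distribution but not in probability.

Finally, the coin-tossing recursion of the introduction passes through all three regimes.

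\begin{cor}
Let $N\ge2$. Let $G(x)=\sum_ix_i$ with probability $p$, and $G(x)=\bigvee_ix_i$ otherwise. Suppose that $\alpha_0$, which does not depend on $p$, exceeds $1$. Then there is a $p_c\in(0,1)$ such that $\kappa=3/2$ for $p<p_c$, $\kappa=1/2$ for $p=p_c$, and $\kappa=0$ for $p>p_c$.
\end{cor}

\begin{proof}
We indicate the parameter by a subscript and normalize $\lambda_0=1$. To avoid a clash of notation, we write $\lambda(p)\ge1$ for the growth rate. By Corollary \ref{C.Sign}, $\cE_0<0<\cE_1$. The operator $T_p$ is affine in $p$, and $L$ does not depend on $p$. So Lemma \ref{L.Delta}, with $\theta=\alpha_0$, gives $|T_pw-T_{p'}w|\le C|p-p'|\,\omega$ for each tail function $w$ with a moment of order $a$.

If $\cE_p<0$, then \eqref{eq:super} persists for $p'$ near $p$. So \eqref{eq:Lindley} is solvable for such $p'$, and $\cE_{p'}<0$ by Theorem \ref{T.Lindley}.

If $\cE_p>0$, take $w=w_q^-$ with $q$ so small that $\ell=\log\lambda(p)-Bq>0$. By \eqref{eq:onestep}, $T_pw(\cdot+\ell)\ge w+c$ on $\{w>0\}$. Hence $T_{p'}w(\cdot+\ell)\ge w$ for $p'$ near $p$. By Theorem \ref{T.Main}, $\lambda(p')\ge e^\ell>1$, so $\cE_{p'}>0$.

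The sets $\{\cE_p<0\}$ and $\{\cE_p>0\}$ are thus open in $[0,1]$, so $\cE_{p_c}=0$ for some $p_c\in(0,1)$. If $\cE_p\le0$ and $p'<p$, then $T_{p'}U_p<U_p$. This gives $\lambda(p')=1$, and then $\cE_{p'}<0$ by Lemma \ref{L.Slide}. Hence $\cE_p<0$ for $p<p_c$ and $\cE_p>0$ for $p>p_c$.
\end{proof}

\end{document}
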